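\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Lm}[Te]{Lemma}
\newtheorem{Cr}[Te]{Corollary}
\theoremstyle{remark}
\newtheorem{Rm}[Te]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Embeddability in skew fields and two problems of Bokut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohn proved that the rings embeddable in skew fields cannot be defined by
finitely many axioms. We show that they cannot be defined by an independent
system of quasi-identities either, which answers a question of Bokut. In fact,
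any finite set of axioms can be deleted from any universal axiom system for
embeddability of domains. The proof turns an arbitrary non-embeddable domain
into a non-embeddable subring of an $m$-fir, by means of a PBW theorem over a
semi-simple ring. We also answer Bokut's question on semigroup algebras: there
is a finitely presented monoid whose algebra over any field $k$ is a domain,
and embeds in a skew field exactly when $-1$ is not a square in $k$.
\end{abstract}

\section{Introduction}

Let $M$ be an associative ring with 1 (rings without 1 are treated in
Remark~\ref{nounit}). We say that $M$ is \emph{embeddable} if it is a subring
of a skew field. An embeddable ring is a domain, and Malcev~\cite{mal} showed
that the converse fails. A \emph{quasi-identity} is a sentence
$$\forall x_1,\ldots,x_s\quad (f_1=\cdots=f_r=0\ \Rightarrow\ f=0),$$
where $f$ and the $f_i$ are non-commutative polynomials with integer
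coefficients. Cohn proved that a domain is embeddable if and only if it
satisfies a certain infinite set of quasi-identities, and that no finite set of
first-order axioms will do~\cite{co:class,co:skew}. Among all rings, the
quasi-identities true in skew fields define the class $\DD$ of subrings of
direct products of skew fields.

A set of axioms is \emph{independent} if none of them follows from the others.
Bokut asked in the Dniester Notebook~\cite{dn} whether embeddability can be
defined by an independent set of quasi-identities (see~\cite{bok} for
background). The question can be read inside the class of domains, or as a
question about $\DD$. We shall prove that the answer is negative in both cases
(Theorems~\ref{domains} and~\ref{quasi} below).

\begin{Te}\label{intro1}
\emph{(i)} Let $\Sigma$ be a set of universal sentences such that a domain is
embeddable if and only if it satisfies $\Sigma$. Then the same is true of
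$\Sigma\setminus\Sigma_0$, for every finite subset $\Sigma_0$. In particular
$\Sigma$ is not independent relative to the class of domains.

\emph{(ii)} The class $\DD$ has no independent basis of quasi-identities.
\end{Te}

The closest earlier result is Cohn's theorem~\cite{co:class}. It rests on two
facts: every axiom in $\Sigma$ holds in all $m$-firs when $m$ is large, and for
each $m$ some $m$-fir is not embeddable. (The definition of an $m$-fir is
recalled in Section~\ref{pbw}.) Particular examples do not suffice for
Theorem~\ref{intro1}. As usual in questions of independence~\cite{gor}, one
has to start from an \emph{arbitrary} domain violating an axiom, and to repair
that axiom while keeping the other axioms and the failure of embeddability.
This is the content of the following result (Theorem~\ref{hide} below).

\begin{Te}\label{intro2}
Let $M$ be a non-embeddable domain and let $m\geq 1$. There is a
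non-embeddable subring of an $m$-fir which satisfies every universal sentence
true in $M$.
\end{Te}

The idea is to let $M$ act on a universal stably free module of rank one. Over
a skew field such a module becomes a line, so $M$ can be recovered. On the
other hand, all the defining relations are entries of products of large
matrices, so they create no short linear dependence. Universal constructions of
this kind, and their use as a source of $m$-firs, are due to Cohn and
Bergman~\cite{ber,co:skew}. We obtain the normal form that we need from the PBW
theorem of Braverman and Gaitsgory~\cite{brg}, in the version over
non-commutative ground rings proved by Berger and Ginzburg~\cite{bg}. The main
new step is to map the universal ring back to $M$ in sufficiently many ways. It
uses elementary matrices and Martindale's theorem on generalized polynomial
identities~\cite{mar}.

A second question of Bokut in~\cite{dn} concerns the ground field. Are there a
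semigroup $S$ and two fields $k_1$, $k_2$ such that $k_1S$ and $k_2S$ are
domains and only one of them is embeddable? Non-embeddable semigroup algebras
without zero divisors go back to Malcev and Bokut~\cite{mal,bok}, and Mghirbi
and Douglas have recently found such group algebras in positive
characteristic~\cite{md}. We know of no earlier example in which embeddability
of the domain $kS$ is shown to vary with $k$. The answer is positive
(Corollary~\ref{roots} below).

\begin{Te}\label{intro3}
There is a finitely presented monoid $S$ such that $kS$ is a domain for every
field $k$, and $kS$ is embeddable if and only if $-1$ is not a square in $k$.
Thus $\mathbb{R}S$ and $\mathbb{F}_3S$ are embeddable, while $\mathbb{C}S$ and
$\mathbb{F}_5S$ are not.
\end{Te}

\section{PBW theorem for a universal stably free module}\label{pbw}

In this section $k$ is a field, $R$ is a non-zero $k$-algebra, and $n\geq 2$.
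Let $N=N_n(R)$ be the $k$-algebra generated by the entries of an
$n\times(n+1)$ matrix $\alpha$, an $(n+1)\times n$ matrix $\beta$, and square
matrices $\theta(r)$ of size $n+1$ depending $k$-linearly on $r\in R$, subject
to the relations
\begin{equation}\label{rel}
\alpha\beta=I_n,\qquad \theta(1)=I_{n+1}-\beta\alpha,\qquad
\theta(r)\theta(s)=\theta(rs).
\end{equation}
Note that $\theta(1)$ is idempotent, and that $\alpha\theta(r)=0$ and
$\theta(r)\beta=0$ for all $r$.

A non-zero ring $T$ is an \emph{$m$-fir} if it has the following property.
Whenever $a$ is a row and $b$ is a column over $T$, of the same length
$l\leq m$, with $ab=0$, there is $g\in GL_l(T)$ such that for each $i$ one has
$(ag)_i=0$ or $(g^{-1}b)_i=0$. A 1-fir is just a domain. A \emph{semifir} is a
ring which is an $m$-fir for all $m$~\cite{co:skew}. Our aim is to show that
$N$ is an $(n-1)$-fir.

We first write $N$ as a corner of a coproduct. Set $\Lambda=M_2(k)\times R$,
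$B=M_{2n+1}(k)$ and $K=ke_1\times ke_2$. Embed $K$ in $\Lambda$ by
$e_1=(e_{11},0)$, $e_2=(e_{22},1)$, and in $B$ by $e_1=\diag(I_n,0)$,
$e_2=\diag(0,I_{n+1})$. Let $U=\Lambda\sqcup_K B$ be the ring coproduct over
$K$, and fix an idempotent $\eps\in B$ of rank one. The matrix units of $B$
give $U\cong M_{2n+1}(\eps U\eps)$. So, for a $k$-algebra $T$, the morphisms
$\eps U\eps\to T$ correspond to the morphisms $\Lambda\to M_{2n+1}(T)$ of rings
over $K$. The latter correspond to the solutions of (\ref{rel}) in $T$: the
images of $(e_{12},0)$, $(e_{21},0)$ and $(0,r)$ are the blocks $\alpha$,
$\beta$ and $\theta(r)$. Hence
$$N\cong\eps U\eps.$$

We shall use the following quadratic case of \cite[Theorems 2.6 and 3.4,
Proposition 3.5]{bg}.

\begin{Te}\label{BG}
Let $B$ be a von Neumann regular ring, $V$ a $B$-bimodule, $Q$ a sub-bimodule
of $V\ot_BV$, and $\varphi:Q\to B\oplus V$ a bimodule map. Put
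$P=\{x-\varphi(x);\ x\in Q\}\subseteq T_B(V)$. Assume that, for each $d$, the
bimodules $V^{\ot i}QV^{\ot j}$ with $i+j=d-2$ generate a distributive lattice,
and that
$$(\varphi\ot1-1\ot\varphi)(QV\cap VQ)\subseteq P.$$
Then the natural map $T_B(V)/(Q)\to\gr\bigl(T_B(V)/(P)\bigr)$ is an
isomorphism.
\end{Te}

Choose decompositions $\Lambda=K\oplus L$ and $B=K\oplus J$ of $K$-bimodules.
Put $X=B\eps$ and $Y=\eps B$, so that the multiplication identifies $X\ot_kY$
with $B$. In the rest of this section, unadorned tensor products are over $K$.

\begin{Po}\label{grN}
The algebra $N$ has an ascending filtration whose associated graded algebra $G$
is given by $G_0=k$ and
$$G_d=Y\ot L\ot J\ot L\ot\cdots\ot J\ot L\ot X\qquad(d\geq1\text{ factors }L).$$
The product of two elements of positive degree is obtained by applying the
projection $X\ot_kY=B\to J$ at the place where they meet.
\end{Po}

\begin{proof}
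The ring $B$ is semi-simple, hence von Neumann regular. Take $V=B\ot L\ot B$.
Its $d$-th tensor power over $B$ is $B\ot L\ot B\ot\cdots\ot L\ot B$. Regard
$\Lambda=K\oplus L$ as a subspace of $B\oplus V$. Let
$Q=B\ot L\ot K\ot L\ot B$, and let $\varphi$ be the $B$-bimodule map which
extends the multiplication $L\ot L\to\Lambda$. Then $T_B(V)/(P)$ has the
universal property of $U$.

Write $B=K\oplus J$ at each of the $d-1$ inner places of the $d$-th tensor
power of $V$. This decomposes it into $2^{d-1}$ direct summands, and each of
the bimodules in Theorem~\ref{BG} is the sum of some of them. So the lattice is
distributive. We also see that $QV\cap VQ$ is generated by the elements
$l\cdot l'\cdot l''$ with $l,l',l''\in L$, where a dot denotes the product of
$T_B(V)$. The map $\varphi\ot1-1\ot\varphi$ sends such an element to
$(ll')\cdot l''-l\cdot(l'l'')$. Since $a\cdot b-ab\in P$ for all
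$a,b\in\Lambda$, this is congruent modulo $P$ to $(ll')l''-l(l'l'')=0$.

Theorem~\ref{BG} now shows that $(\gr U)_0=B$ and
$(\gr U)_d=B\ot L\ot J\ot\cdots\ot J\ot L\ot B$ for $d\geq 1$. The filtration
of $U$ is by $B$-bimodules, so it remains to multiply by $\eps$ on both sides.
\end{proof}

The next lemma is Cohn's weak algorithm for fewer than $n$ terms.

\begin{Lm}\label{weak}
Let $1\leq l<n$, and let $a_1,\ldots,a_l,b_1,\ldots,b_l$ be non-zero
homogeneous elements of $G$. Assume that $\deg a_i+\deg b_i$ does not depend on
$i$, that $\deg a_i\leq\deg a_l$ for all $i$, and that $\sum_ia_ib_i=0$. Then
$a_l\in\sum_{i<l}a_iG$.
\end{Lm}

\begin{proof}
Put $d=\deg a_l$ and $d'=\deg b_l$. If $d'=0$, then $b_l$ is invertible. If
$d=0$, then all the $a_i$ are invertible and $l\geq2$. The result is clear in
these two cases, so assume $d,d'\geq1$.

Write $G_d=\Phi\ot X$ and $G_{d'}=Y\ot\Psi$ according to
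Proposition~\ref{grN}. Then $G_d\ot_kG_{d'}=\Phi\ot B\ot\Psi$. The
multiplication from this space to $G_{d+d'}$ is onto, and its kernel is
$\Phi\ot K\ot\Psi$. Let
$$C=\sum_{\deg a_i<d}a_iG_{d-\deg a_i}\ \subseteq\ G_d.$$
On a component of positive degree, left multiplication by $a_i$ does not affect
the last factor $X$. Hence $C=\Phi'\ot X$ for a $K$-submodule $\Phi'$ of
$\Phi$, and $G_d/C=\overline\Phi\ot X$ with $\overline\Phi=\Phi/\Phi'$.

If $\deg a_i<d$, then $b_i\in G_{d-\deg a_i}G_{d'}$, so that
$a_ib_i\in CG_{d'}$. Therefore
$$\sum_{\deg a_i=d}a_i\ot_kb_i\ \in\ (\Phi\ot K\ot\Psi)+(C\ot_kG_{d'}).$$
Let $\tau$ be the image of this tensor in $(G_d/C)\ot_kG_{d'}$. Its rank is at
most $l$. On the other hand it lies in $\overline\Phi\ot K\ot\Psi$. So, after
reordering the factors,
$$\tau=\xi_1\ot_ke_1+\xi_2\ot_ke_2,\qquad
\xi_v\in\overline\Phi e_v\ot_ke_v\Psi,\quad e_v\in e_vX\ot_kYe_v .$$
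The tensors $e_1$ and $e_2$ have ranks $n$ and $n+1$. The two terms of $\tau$
lie in complementary summands of both $G_d/C$ and $G_{d'}$. Thus
$$\rk\tau=n\rk\xi_1+(n+1)\rk\xi_2 .$$
As $l<n$, we get $\tau=0$. Apply to the second factor of $\tau$ a linear form
which takes the value 1 on $b_l$. This shows that, modulo $C$, the element
$a_l$ is a $k$-linear combination of the other $a_i$ of degree $d$.
\end{proof}

\begin{Po}\label{fir}
The algebra $N_n(R)$ is an $(n-1)$-fir.
\end{Po}

\begin{proof}
Let $ab=0$, where $a$ and $b$ have length $l<n$. Use the degree given by the
filtration, with $\deg0=-1$. Replacing $(a,b)$ by $(ag,g^{-1}b)$, we may assume
that $\sum_i\deg a_i$ cannot be lowered by any $g\in GL_l(N)$. Suppose that
$a_i\neq0$ and $b_i\neq0$ for some $i$. Among these indices, keep those for
which $\deg a_i+\deg b_i$ is maximal. The corresponding leading forms satisfy,
after renumbering, the assumptions of Lemma~\ref{weak}. So the degree of one
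$a_j$ can be lowered by subtracting a right linear combination of the other
$a_i$. This contradicts minimality.
\end{proof}

\section{Specializations by elementary matrices}\label{spec}

We index the rows and columns of square matrices of size $n+1$ by
$0,\ldots,n$. For a ring $T$, let $E_{n+1}(T)$ be the group generated by the
elementary matrices $t_{ij}(a)=I+ae_{ij}$, where $i\neq j$ and $a\in T$. Given
$g\in E_{n+1}(T)$, let $\beta_g$ consist of the last $n$ columns of $g$, let
$\alpha_g$ consist of the last $n$ rows of $g^{-1}$, and put
$$\theta_g(r)=g\,(re_{00})\,g^{-1},\qquad r\in T.$$
These matrices satisfy (\ref{rel}). So, if $T$ is a $k$-algebra containing $R$,
they define a morphism $\mathrm{ev}_g:N_n(R)\to T$.

\begin{Po}\label{inj}
Let $Z$ be a set of $6n$ indeterminates. There is a product $g(Z)$ of
elementary matrices $t_{ij}(z)$, one for each $z\in Z$, such that
$$\mathrm{ev}_{g(Z)}:N_n(R)\longrightarrow R\sqcup_kk\langle Z\rangle$$
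is injective.
\end{Po}

\begin{proof}
We construct a faithful representation of $N$ which factors through such a map.
Let $\kappa\geq\dim_kN$ be an infinite cardinal. Regard $R$ as an $N$-module by
the surjection $\mathrm{ev}_I:N\to R$. Consider the left $N$-modules
$$H'=N^{(\kappa)},\qquad H''=R^{(\kappa)},\qquad H=H'\oplus H''.$$
They have dimension $\kappa$, and $N$ embeds in $T=\End_k(H)$.

By (\ref{rel}), $\beta$ is injective on $(H')^n$ and
$(H')^{n+1}=\theta(1)(H')^{n+1}\oplus\beta(H')^n$. The matrix $\theta(1)$ is
non-zero, as one sees by applying $\mathrm{ev}_I$. So the first summand has
dimension $\kappa$, and we can choose a linear bijection from $H'$ onto it.
Taking this bijection as first column and $\beta$ as the other columns, we get
an automorphism of $(H')^{n+1}$. Extend it by the identity of $(H'')^{n+1}$ to
an element $\gamma\in GL_{n+1}(T)$. It has the following property:
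\begin{quote}
$(*)$ its last $n$ columns are $\beta$, and its first column is a bijection
from $H$ onto $\theta(1)H^{n+1}$.
\end{quote}

Next we find an element of $E_{n+1}(T)$ with property $(*)$, by a commutator
argument in the manner of the Whitehead lemma. Decompose the vector space $H''$
as $H_1\oplus\cdots\oplus H_n$ with $\dim H_i=\kappa$. Choose mutually inverse
linear maps $p_i:H'\to H_i$ and $q_i:H_i\to H'$, and extend them by zero on the
other summands of $H$. The matrix $w_i=t_{0i}(p_i)t_{i0}(-q_i)t_{0i}(p_i)$ acts
on the coordinates $0$ and $i$ by
$$\begin{pmatrix}1-p_iq_i&p_i\\-q_i&1-q_ip_i\end{pmatrix}.$$
It exchanges the summand $H'$ of coordinate $i$ with the summand $H_i$ of
coordinate 0, and it fixes all other summands. Thus $w=w_1\cdots w_n$ maps
$(H')^{n+1}$ onto coordinate 0, and $(H'')^{n+1}$ onto the sum of the other
coordinates. It follows that $\delta=w\gamma w^{-1}$ has the form
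$\diag(u,1,\ldots,1)$. Put
$$g=\gamma\delta^{-1}=w^{-1}\,(\delta w\delta^{-1}).$$
The first expression shows that $g$ has property $(*)$. The second shows that
$g$ is a product of $6n$ elementary matrices, whose positions $(i,j)$ depend
only on $n$. Let $g(Z)$ be the product with the same positions and with
indeterminate entries.

Let $c$ be the first column of $g$. Since $\alpha g=(0,I_n)$, we have
$\alpha=\alpha_g$, and $\beta=\beta_g$ by $(*)$. The formula
$\theta(r)c=c\rho(r)$ defines a morphism of $k$-algebras $\rho:R\to T$. As
$\theta(r)\beta=0$, we have $\theta(r)g=g\,(\rho(r)e_{00})$. Consider the
morphism $R\sqcup_kk\langle Z\rangle\to T$ which extends $\rho$ and sends each
indeterminate to the corresponding entry. Its composite with
$\mathrm{ev}_{g(Z)}$ is the embedding $N\to T$.
\end{proof}

Now let $M$ be any ring. We define $\OO_n(M)$ to be the ring of functions
$E_{n+1}(M)\to M$ generated by 1 and by the entries of
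$$g\mapsto\alpha_g,\qquad g\mapsto\beta_g,\qquad g\mapsto\theta_g(r)\quad(r\in M).$$
It is a subring of a direct power of $M$. We denote these matrices over
$\OO_n(M)$ again by $\alpha$, $\beta$, $\theta(r)$. They satisfy (\ref{rel}).
The map $\theta$ is additive, and evaluation at $g=I$ shows that it is
injective.

\begin{Lm}\label{back}
If $\OO_n(M)$ is embeddable, so is $M$. If $\OO_n(M)$ belongs to $\DD$, so does
$M$.
\end{Lm}

\begin{proof}
Let $\psi$ be a morphism from $\OO_n(M)$ to a skew field $D$. By (\ref{rel}),
the idempotent matrix $\psi(\beta\alpha)$ has rank $n$, so $e=\psi(\theta(1))$
has rank one. Hence $r\mapsto\psi(\theta(r))$ is a morphism from $M$ to the
skew field $eM_{n+1}(D)e\cong D$. If a family of morphisms $\psi$ separates the
elements of $\OO_n(M)$, the resulting family separates the elements of $M$,
because $\theta$ is injective.
\end{proof}

We recall Martindale's theorem (\cite{mar}; see also
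\cite[Theorem 6.1.6]{bmm}). Let $M$ be a prime ring, let $k$ be its extended
centroid, which is a field, and let $R=Mk$ be its central closure. Suppose that
a non-zero element of $R\sqcup_kk\langle Z\rangle$ vanishes under every
substitution $Z\to M$. Then $R$ contains a non-zero idempotent $e$ such that
$eRe$ is a skew field.

\begin{Te}\label{hide}
Let $M$ be a non-embeddable domain and $n\geq2$. Then $\OO_n(M)$ is isomorphic
to a subring of an $(n-1)$-fir, it is not embeddable, and it satisfies every
universal sentence true in $M$.
\end{Te}

\begin{proof}
Let $k$ and $R$ be as above. The ring $R$ is a domain. Indeed, for non-zero
$a,b\in R$ there are $u,v\in M$ such that $ua$ and $bv$ are non-zero elements
of $M$, whence $uabv\neq0$. So the only non-zero idempotent of $R$ is 1. Since
$M$ is not embeddable, $R$ is not a skew field. By Martindale's theorem, no
non-zero element of $R\sqcup_kk\langle Z\rangle$ vanishes under all
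substitutions $Z\to M$.

Let $N'$ be the subring of $N_n(R)$ generated by the entries of $\alpha$,
$\beta$ and $\theta(r)$, $r\in M$. For $g\in E_{n+1}(M)$, the morphism
$\mathrm{ev}_g:N_n(R)\to R$ maps $N'$ into $M$. Together these morphisms give a
surjection $N'\to\OO_n(M)$. Let $f\in N'$ be non-zero. By
Proposition~\ref{inj}, $\mathrm{ev}_{g(Z)}(f)\neq0$, so this element remains
non-zero under some substitution $Z\to M$. That substitution turns $g(Z)$ into
an element $g\in E_{n+1}(M)$ with $\mathrm{ev}_g(f)\neq0$. Thus
$N'\cong\OO_n(M)$, and the first assertion follows from Proposition~\ref{fir}.
The second follows from Lemma~\ref{back}.

In particular $\OO_n(M)$ is a domain. Given finitely many non-zero elements of
it, their product is non-zero at some $g$, so evaluation at $g$ kills none of
them. Hence any finite system of equations and inequations which has a solution
in $\OO_n(M)$ has one in $M$. This is the third assertion.
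\end{proof}

\section{Axioms for embeddability}

All sentences in this section are in the language of rings with 1. The
following compactness argument is Cohn's~\cite{co:class}.

\begin{Lm}\label{compact}
Let $\Sigma_0$ be a finite set of universal sentences true in all skew fields.
There is $n\geq2$ such that $\Sigma_0$ holds in every subring of every
$(n-1)$-fir.
\end{Lm}

\begin{proof}
For each $m$, being an $m$-fir is a first-order property. Every semifir is
embeddable \cite[Corollary 4.5.9]{co:skew}, hence satisfies $\Sigma_0$. By
compactness, $\Sigma_0$ holds in all $m$-firs for some $m$. Universal sentences
pass to subrings.
\end{proof}

\begin{Te}\label{domains}
Let $\Sigma$ be a set of universal sentences such that a domain is embeddable
if and only if it satisfies $\Sigma$, and let $\Sigma_0\subseteq\Sigma$ be
finite. Then every domain satisfying $\Sigma\setminus\Sigma_0$ is embeddable.
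Consequently $\Sigma$ is not independent relative to the class of domains.
\end{Te}

\begin{proof}
Suppose that a non-embeddable domain $M$ satisfies $\Sigma\setminus\Sigma_0$.
Choose $n$ by Lemma~\ref{compact}. By Theorem~\ref{hide}, $\OO_n(M)$ is a
non-embeddable domain which satisfies both $\Sigma_0$ and
$\Sigma\setminus\Sigma_0$. This is a contradiction. So every member of $\Sigma$
is redundant, and $\Sigma$ is not empty by Malcev's example.
\end{proof}

A ring is \emph{reduced} if it satisfies the quasi-identity
$x^2=0\Rightarrow x=0$. By a theorem of Andrunakievich and Ryabukhin, a
non-zero reduced ring is a subdirect product of domains
\cite[Theorem 12.7]{lam}.

\begin{Te}\label{quasi}
Let $\Sigma$ be a set of quasi-identities defining $\DD$, and let
$\Sigma_0\subseteq\Sigma$ be finite. Then every reduced ring satisfying
$\Sigma\setminus\Sigma_0$ belongs to $\DD$. Consequently $\Sigma$ is infinite,
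and all but finitely many of its members are redundant.
\end{Te}

\begin{proof}
Let $M$ be a non-zero reduced ring satisfying $\Sigma\setminus\Sigma_0$, and
choose $n$ by Lemma~\ref{compact}. Quasi-identities pass to direct products and
to subrings, so $\OO_n(M)$ satisfies $\Sigma\setminus\Sigma_0$.

Write $M$ as a subdirect product of domains $M_i$. The maps
$E_{n+1}(M)\to E_{n+1}(M_i)$ are onto. If $f\in\OO_n(M)$, the composite of $f$
with $M\to M_i$ factors through $E_{n+1}(M_i)$ and defines an element of
$\OO_n(M_i)$, as one checks on the generators. In this way $\OO_n(M)$ embeds in
$\prod_i\OO_n(M_i)$. Each factor satisfies $\Sigma_0$. Indeed, if $M_i$ is
embeddable, then $\OO_n(M_i)$ is a subring of a power of a skew field, and
otherwise Theorem~\ref{hide} applies. Thus $\OO_n(M)$ satisfies all of
$\Sigma$, and $M\in\DD$ by Lemma~\ref{back}.

Malcev's domain violates a quasi-identity true in skew fields, so it is a
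reduced ring outside $\DD$. Hence we cannot take $\Sigma_0=\Sigma$, that is,
$\Sigma$ is infinite. By compactness, a finite subset $\Sigma_1$ of $\Sigma$
implies that a ring is reduced. By the first assertion, each
$\sigma\in\Sigma\setminus\Sigma_1$ follows from $\Sigma\setminus\{\sigma\}$.
\end{proof}

\begin{Rm}\label{nounit}
Both theorems also hold for rings without 1. Let $M$ be a non-zero domain
(resp.\ reduced ring), not necessarily unital. Let $M^1$ be the quotient of the
unital ring $M\oplus\mathbb{Z}$ by the annihilator of $M$. It is a domain
(resp.\ a reduced ring) which contains $M$ as an ideal. In the two proofs,
replace $\OO_n(M)$ by the ideal $\OO'$ of $\OO_n(M^1)$ formed by the functions
with values in $M$. It inherits $\Sigma_0$ from $\OO_n(M^1)$. Being a subring
of a power of $M$, it inherits $\Sigma\setminus\Sigma_0$ from $M$ as before.
Finally, a non-zero morphism $\psi$ from $\OO'$ to a skew field extends to
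$\OO_n(M^1)$ by $f\mapsto\psi(fa)\psi(a)^{-1}$, where $\psi(a)\neq0$. The
entries of $\theta(r)$ lie in $\OO'$ for $r\in M$, so the proof of
Lemma~\ref{back} applies to $\OO'$ and $M$.
\end{Rm}

\section{Semigroup algebras associated to simplicial complexes}

In this section $\Delta$ is a finite connected simplicial complex of dimension
2. The letters $v$, $e$, $t$ denote its vertices, edges and triangles. A
\emph{corner} is a pair $(v,t)$ with $v\subset t$. For each corner there are
exactly two edges $e$, $e'$ between $v$ and $t$. Fix a set $\Omega$ of corners.
Let $S=S(\Delta,\Omega)$ be the monoid with generators $x_{ve}$
($v\subset e$) and $y_{et}$ ($e\subset t$), and with one relation
\begin{equation}\label{corner}
x_{ve}\,y_{et}=x_{ve'}\,y_{e't}
\end{equation}
for each corner $(v,t)\notin\Omega$. When $\Omega$ is empty, this is the
interval monoid of the poset of faces of $\Delta$. Interval monoids, their
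connection with fundamental groups, and variants with omitted relations were
studied by Wehrung~\cite{weh}.

View the generators as arrows $v\to e$ and $e\to t$ of a graph whose vertices
are the faces of $\Delta$. Each corner determines a cycle of length four.
Filling all these cycles with squares gives a subdivision of $\Delta$. Let
$\pi$ be the fundamental group of the complex obtained by filling only the
cycles of the corners outside $\Omega$. The cycle of a corner $\omega\in\Omega$
defines an element $g_\omega\in\pi$, up to conjugation and inversion.

Two subwords of the form $xy$ never overlap, and (\ref{corner}) replaces one
such subword by another. So two words are equal in $S$ exactly when they differ
by such replacements, made independently at different places. In particular,
the two sides of (\ref{corner}) are distinct in $S$ when $(v,t)\in\Omega$.

\begin{Lm}\label{dom}
For every field $k$, the algebra $kS$ is a domain.
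\end{Lm}

\begin{proof}
Let $X$ and $Y$ be the spans of the $x_{ve}$ and of the $y_{et}$. Forgetting
subscripts grades $kS$ by the free monoid on $x,y$. Each homogeneous component
is the corresponding tensor product of copies of $X$ and $Y$, with every
adjacent pair $X\ot_kY$ replaced by its image $XY\subseteq kS$. A free monoid
has a total order compatible with multiplication, so it suffices to prove
$ab\neq0$ for non-zero homogeneous $a$ and $b$.

The product $ab$ is just $a\ot b$, unless $a\in A\ot_kX$ and $b\in Y\ot_kA'$
for some components $A$, $A'$. In that case choose linear forms on $A$ and $A'$
which send $a$ and $b$ to non-zero elements $\xi\in X$ and $\eta\in Y$. They
send $ab$ to $\xi\eta$. Now $x_{ve}\mapsto ve^{-1}$, $y_{et}\mapsto et$ defines
a morphism from $kS$ to the ring of commutative Laurent polynomials in the
faces of $\Delta$. It is injective on $X$ and on $Y$, so $\xi\eta\neq0$.
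\end{proof}

\begin{Te}\label{crit}
The algebra $kS$ is embeddable if and only if there are a division $k$-algebra
$D$ and a morphism $\rho:\pi\to D^\times$ such that $\rho(g_\omega)\notin k$
for all $\omega\in\Omega$.
\end{Te}

\begin{proof}
Suppose that $kS$ lies in a skew field, and let $D$ be the skew subfield which
it generates. Then $k$ is central in $D$. Label each arrow by the corresponding
element of $D^\times$. By (\ref{corner}), multiplying labels along loops
defines a morphism $\rho:\pi\to D^\times$. For $\omega=(v,t)\in\Omega$, the
element $\rho(g_\omega)^{\pm1}$ is conjugate to
$(x_{ve}y_{et})(x_{ve'}y_{e't})^{-1}$. It is not in $k$, because distinct
elements of $S$ are linearly independent.

Conversely, let $\rho$ be given. Using a spanning tree, choose labels
$\lambda_{ve},\mu_{et}\in D^\times$ on the arrows which induce $\rho$. The
products $\lambda_{ve}\mu_{et}$ and $\lambda_{ve'}\mu_{e't}$ are equal if
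$(v,t)\notin\Omega$, and are linearly independent over $k$ if
$(v,t)\in\Omega$. Let $F$ be the free group on the set of faces of $\Delta$,
and put $T=D\sqcup_kkF$. By theorems of Cohn, $kF$ is a semifir and a coproduct
of semifirs over a field is a semifir \cite[Section 5.3]{co:skew}. So $T$ is
embeddable. The formulas
$$x_{ve}\mapsto v\,\lambda_{ve}\,e^{-1},\qquad y_{et}\mapsto e\,\mu_{et}\,t$$
respect (\ref{corner}) and define a morphism $kS\to T$. We show that it is
injective.

Cut a word into \emph{blocks}. A block is either a subword $x_{ve}y_{et}$, with
the same edge in both letters, or a single letter lying in no such subword. The
sequence of blocks, regarded as elements of $S$, depends only on the element of
$S$ represented by the word. The image of a block in $T$ is $z\,d\,z'$, where
$d\in D^\times$ and $(z,z')$ is $(v,t)$, $(v,e^{-1})$ or $(e,t)$. Define the
\emph{shadow} of an element of $S$ to be the concatenation of the pairs
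$(z,z')$ of its blocks. This is a reduced word of $F$. Indeed, the only
possible cancellation is $e^{-1}e$, and it would come from consecutive
one-letter blocks $x_{ve}$, $y_{et}$, which is excluded.

Fix a basis $\mathcal{B}$ of $D$ over $k$ containing 1. The alternating
products of elements of $\mathcal{B}\setminus\{1\}$ and of $F\setminus\{1\}$
form a basis of $T$. Consider the products
$$z_1d_1z_1'\,z_2d_2z_2'\cdots z_qd_qz_q',$$
where $d_i\in\mathcal{B}$ and $z_1z_1'\cdots z_qz_q'$ is a reduced word. They
are distinct members of this basis. Hence the elements of $S$ with a given
shadow of length $2q$ are mapped into a copy of $D^{\ot q}$, and the sum of
these copies over all shadows is direct.

The shadow determines each block, except at a pair $(v,t)\in\Omega$. There the
block has two possible values, whose labels $d$ are linearly independent. So
the images $d_1\ot\cdots\ot d_q$ of the elements with a given shadow are
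linearly independent.
\end{proof}

\begin{Cr}\label{roots}
For every $m\geq2$ there is a finitely presented monoid $S_m$ with the
following properties. The algebra $kS_m$ is a domain for every field $k$. It is
embeddable if and only if the polynomial $u^m-1$ does not split into linear
factors over $k$.
\end{Cr}

\begin{proof}
Take a triangle $t$, and attach a disc to its boundary by an $m$-fold covering
of $\partial t$. Triangulate the resulting space with $t$ as one of the faces,
and call it $\Delta$. Let $\Omega$ consist of a single corner $\omega$ of $t$,
and put $S_m=S(\Delta,\Omega)$. Once the square of $\omega$ is removed, the
rest of $t$ collapses onto $\partial t$. So $\pi$ is cyclic of order $m$ and is
generated by $g_\omega$.

By Lemma~\ref{dom}, $kS_m$ is a domain. By Theorem~\ref{crit}, it is embeddable
if and only if some division $k$-algebra contains a root of $u^m-1$ outside
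$k$. If the polynomial splits over $k$, all its roots in a division $k$-algebra
lie in $k$. If it does not split, its splitting field contains a root outside
$k$.
\end{proof}

The polynomial $u^4-1$ splits over $k$ exactly when $-1$ is a square in $k$.
Taking $m=4$ therefore gives Theorem~\ref{intro3}.

\begin{thebibliography}{99}

\bibitem{bmm} K. I. Beidar, W. S. Martindale, A. V. Mikhalev, \emph{Rings with
generalized identities}, Marcel Dekker, 1996.

\bibitem{bg} R. Berger, V. Ginzburg, Symplectic reflection algebras and
non-homogeneous $N$-Koszul property, arXiv preprint, June 2005.

\bibitem{ber} G. M. Bergman, Coproducts and some universal ring constructions,
\emph{Trans. Amer. Math. Soc.} \textbf{200} (1974), 33--88.

\bibitem{bok} L. A. Bokut, Embedding of rings, \emph{Russian Math. Surveys}
\textbf{42}:4 (1987), 105--138.

\bibitem{brg} A. Braverman, D. Gaitsgory, Poincar\'e--Birkhoff--Witt theorem
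for quadratic algebras of Koszul type, \emph{J. Algebra} \textbf{181} (1996),
315--328.

\bibitem{co:class} P. M. Cohn, The class of rings embeddable in skew fields,
\emph{Bull. London Math. Soc.} \textbf{6} (1974), 147--148.

\bibitem{co:skew} P. M. Cohn, \emph{Skew fields. Theory of general division
rings}, Cambridge University Press, 1995.

\bibitem{dn} V. T. Filippov, V. K. Kharchenko, I. P. Shestakov (eds.), Dniester
Notebook: unsolved problems in the theory of rings and modules, in
\emph{Non-associative algebra and its applications}, Chapman \& Hall/CRC, 2006.

\bibitem{gor} V. A. Gorbunov, \emph{Algebraic theory of quasivarieties},
Consultants Bureau, 1998.

\bibitem{lam} T. Y. Lam, \emph{A first course in noncommutative rings}, second
edition, Springer, 2001.

\bibitem{mal} A. I. Malcev, On the immersion of an algebraic ring into a field,
\emph{Math. Ann.} \textbf{113} (1937), 686--691.

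\bibitem{mar} W. S. Martindale, Prime rings satisfying a generalized polynomial
identity, \emph{J. Algebra} \textbf{12} (1969), 576--584.

\bibitem{md} N. Mghirbi, S. Douglas, Group algebras that are domains but embed
in no division ring, arXiv:2611.36189.

\bibitem{weh} F. Wehrung, Gcd-monoids arising from homotopy groupoids,
arXiv:1712.02787.

\end{thebibliography}
\end{document}
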